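\documentclass[prl,onecolumn,amsmath,amssymb]{revtex4}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Rl}{\mathcal{R}}
\newcommand{\Dl}{\mathcal{D}}
\newcommand{\Nl}{\mathcal{N}}
\newcommand{\El}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}

\begin{document}
\title{Minimal Consistent Lattice Boltzmann Method for Compressible Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice Boltzmann model is constructed which has both an exact
discrete $H$-theorem and the exact Navier-Stokes-Fourier limit of an
ideal gas. It uses first neighbors and local collisions only, and it
covers any prescribed bounded range of Mach number and temperature
ratio, at any Prandtl number. The model has $(D+1)(D+2)$ populations,
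twenty in three dimensions, and it is proved that no model with these
two properties has fewer. In particular, no finite velocity set
suffices for a model with one or two distribution functions. A
second-order error estimate for smooth periodic flows is proved for
the fully discrete nonlinear scheme in the acoustic scaling. With
$2D(D+2)$ populations, the scheme also converges at second order at
fixed viscosity and heat conductivity.
\end{abstract}
\maketitle

A flowing gas conserves mass, momentum and energy, and it produces
entropy. At small Knudsen number these facts are expressed by the
Navier-Stokes-Fourier (NSF) equations, which hold whether or not the
Mach number and the temperature variation are small. A kinetic scheme
meant to replace these equations should therefore pass two tests. Its
hydrodynamic limit should be the NSF system without spurious terms,
and it should obey an $H$-theorem, which is the source of nonlinear
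stability.

For the lattice Boltzmann method it has proved difficult to pass both
tests at once. Ansumali and Karlin \cite{AK} derived an
energy-conserving equilibrium on the $27$-velocity lattice from a
discrete $H$-function. They thereby removed the spurious bulk
viscosity of isothermal models, for slow flows close to a reference
temperature. Later models on the standard lattices reach compressible
flows by means of correction terms and a second distribution
\cite{PK,Saadat,Chatterjee}, but no $H$-theorem is known for the
corrected schemes. Entropic models on large lattices \cite{Frapolli}
start from an $H$-function and reproduce the moments of the Maxwellian
approximately. Succi, Karlin and Chen \cite{SKC} considered it likely
that no lattice entropy is ``perfect'', that is, gives exactly
Galilean invariant hydrodynamics.

A sound wave shows the size of the problem. To first order in the
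momentum $j_\alpha$, the equilibrium of Ref.~\cite{AK} at temperature
$T=p/\rho$ gives
\begin{equation*}
\sum_i f_i^{\rm eq}c_{i\alpha}c_i^2=(1+2T)j_\alpha ,
\end{equation*}
while the Maxwellian gives $5Tj_\alpha$. The squared speed of sound is
then $(1+2T)/3$ instead of $5T/3$. The two agree at $T=1/3$ only, and
at $T=1/2$ the lattice value is too low by $20\%$. Grid refinement
does not reduce this error.

In this paper we find the smallest number of populations with which
both tests can be passed exactly, and we construct a model which has
this number. No expansion in the Mach number or in the temperature is
made.

We proceed in four steps. We first derive the lower bound from the
Legendre structure of the equilibrium. We then construct the model and
obtain its $H$-theorem and its hydrodynamic limit. Next we compare it
with exact solutions of the NSF equations by proving an error
estimate. Last, we relate these results to earlier work and state
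their limitations.

We begin with the thermodynamics of the gas, in dimensionless
variables and in $D=2$ or $3$ dimensions. Let $U=(\rho,\rho\uu,E)$,
with $p=\rho T$, $E=\rho(c_vT+u^2/2)$ and a constant $c_v>0$. The NSF
equations are
\begin{gather}
\partial_tU+\partial_\alpha F_\alpha=\partial_\alpha J_\alpha,
\label{NSF}\\
F_\alpha=u_\alpha U+p\,(0,\mathbf{1}_\alpha,u_\alpha),\qquad
J_\alpha=\nu\,(0,\;2\mu S_{\alpha\beta}\mathbf{1}_\beta,\;
2\mu S_{\alpha\beta}u_\beta+\kappa\,\partial_\alpha T).\nonumber
\end{gather}
Here $\mathbf{1}_\alpha$ are the Cartesian unit vectors, and
$S_{\alpha\beta}$ is the traceless symmetric part of
$\partial_\alpha u_\beta$. The functions $\mu(\rho,T)$ and
$\kappa(\rho,T)$ are smooth, positive and otherwise arbitrary, and the
number $\nu>0$ sets their scale. Repeated Greek indices are summed.

The convex entropy function and its gradient are
\begin{equation}
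\eta=\rho(\ln\rho-c_v\ln T-c_v-1),\qquad
V=\nabla\eta=(V_0,\zeta_\alpha,\gamma)
=\Big(\ln\frac{\rho}{T^{c_v}}-\frac{u^2}{2T},\,
\frac{u_\alpha}{T},\,-\frac1T\Big).
\label{V}
\end{equation}
Differentiation of $\rho=T^{c_v}\exp(V_0+T\zeta^2/2)$ gives the
familiar potentials \cite{Godunov},
\begin{equation}
\nabla_V\rho=U,\qquad \nabla_V(\rho u_\alpha)=F_\alpha .
\label{Pot}
\end{equation}
The dissipative flux is $J_\alpha=\nu B_{\alpha\beta}(U)\partial_\beta V$
with a symmetric non-negative matrix $B$ \cite{HFM}. Indeed, we have
$\partial_\alpha u_\beta=T(\partial_\alpha\zeta_\beta+u_\beta\partial_\alpha\gamma)$
and $\partial_\alpha T=T^2\partial_\alpha\gamma$. Hence, for
$G_\alpha=(G_{\alpha0},G_{\alpha\beta},G_{\alpha E})$,
\begin{equation}
G\cdot BG=2\mu T\,\big|[G_{\alpha\beta}+u_\beta G_{\alpha E}]\big|^2
+\kappa T^2G_{\alpha E}G_{\alpha E},
\label{B}
\end{equation}
where the square bracket denotes the traceless symmetric part. The
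kernel $\Nl$ of $B$ is given by $G_{\alpha E}=0$ and
$[G_{\alpha\beta}]=0$. It has dimension $D(D+1)/2+1$ and does not
depend on the state of the gas. It consists of density gradients,
rotations and uniform expansion.

We now specify the class of models. There are finitely many distinct
velocities $\bc_i$, and the $i$th velocity carries a vector $f_i$ of
$m_i$ populations. The conserved fields are $U=\sum_iL_if_i$ with
constant matrices $L_i$. Thus $m_i=1$ in Ref.~\cite{AK}, and $m_i=2$
in double-distribution models. The dynamics is
\begin{equation}
f_i(\xx+\bc_i\Delta t,t+\Delta t)=f_i'(\xx,t),\qquad f'=\Cl(f),
\label{LB}
\end{equation}
where the collision $\Cl$ is any local map that conserves $U$. We
write $\Dl_i=\Delta t(\partial_t+c_{i\alpha}\partial_\alpha)$. The
model is called {\it consistent} on an open set of states $U$ if it
has the following two properties.

(H) There is a function $H=\sum_ih_i(f_i)$, with smooth $h_i$ and
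positive definite Hessians $\nabla^2h_i$, such that $H(f')\le H(f)$.
At fixed $U$ it has a unique minimizer, the equilibrium $M(U)$. This
is an interior point of the domain, and $\Cl$ is differentiable there.

(CE) The Chapman-Enskog expansion returns the fluxes in (\ref{NSF}).
That is, for all values of the gradients,
\begin{equation}
\sum_ic_{i\alpha}L_iM_i=F_\alpha,\qquad
-\frac12\sum_ic_{i\alpha}L_i(y_i+y_i')=J_\alpha .
\label{CE1}
\end{equation}
Here $y$ is the first-order deviation from equilibrium. It is linear
in the gradients and solves
\begin{equation}
y_i'-y_i=\Dl_iM_i,\qquad y'=\nabla\Cl(M)\,y,\qquad \sum_iL_iy_i=0,
\label{CE2}
\end{equation}
with $\partial_t$ eliminated by the Euler equations. The half-sum in
(\ref{CE1}) is the usual effect of the second-order Taylor term of
(\ref{LB}).

Let us find what consistency implies. The argument is local, so we
work in a small box of values of $(\rho,\uu,T)$. The equilibrium
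satisfies $\nabla h_i(M_i)=L_i^{\sf T}\tilde V$ with a Lagrange
multiplier $\tilde V=(\tilde V_0,\tilde\zeta_\alpha,\tilde\gamma)$. We
can use $\tilde V$ as a local coordinate, because
$\partial U/\partial\tilde V=\sum_iL_i(\nabla^2h_i)^{-1}L_i^{\sf T}$
is positive definite. Let $h_i^*$ be the Legendre transform of $h_i$,
and put
\begin{equation*}
\chi_i=h_i^*(L_i^{\sf T}\tilde V),\qquad
\phi=\sum_i\chi_i,\qquad \phi_\alpha=\sum_ic_{i\alpha}\chi_i .
\end{equation*}
Since $\nabla\chi_i=L_iM_i$, we have
\begin{equation}
d\phi=U\cdot d\tilde V,\qquad d\phi_\alpha=F_\alpha\cdot d\tilde V.
\label{dphi}
\end{equation}

Let $\|y\|^2=\sum_iy_i\cdot\nabla^2h_i(M_i)y_i$. Property (H) implies
$\Cl(M)=M$. Expansion of $H(\Cl(M+sy))\le H(M+sy)$ to second order in
$s$ then gives $\|y'\|\le\|y\|$. From (\ref{CE2}) we have
$\nabla^2h_i\,(y_i'-y_i)=L_i^{\sf T}\Dl_i\tilde V$, and with
(\ref{CE1}) this yields
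\begin{equation}
0\le\|y\|^2-\|y'\|^2=2\Delta t\;\partial_\alpha\tilde V\cdot J_\alpha .
\label{Prod}
\end{equation}

This inequality identifies the multiplier. Its right-hand side is
affine in $\partial_\alpha\rho$, so the coefficient
$(\partial\tilde V/\partial\rho)\cdot J_\alpha$ vanishes. For a fixed
$\alpha$ the momentum and energy components of $J_\alpha$ are
arbitrary. Hence $\tilde\zeta_\alpha$ and $\tilde\gamma$ depend on
$\uu$ and $T$ only. By (\ref{dphi}),
\begin{equation*}
d(\phi_\alpha-u_\alpha\phi)=-\phi\,du_\alpha
+\rho T(d\tilde\zeta_\alpha+u_\alpha d\tilde\gamma).
\end{equation*}
There is no $d\rho$ on the right, so $\phi_\alpha-u_\alpha\phi$ is
independent of $\rho$. Differentiating the identity with respect to
$\rho$, and writing $k=\partial\phi/\partial\rho$, we find
\begin{equation*}
d(\tilde\zeta_\alpha+u_\alpha\tilde\gamma)
=(\tilde\gamma+k/T)\,du_\alpha .
\end{equation*}
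For each $\alpha$ the factor $\tilde\gamma+k/T$ is thus a function of
$u_\alpha$ alone. Since $D\ge2$, it is constant. It follows that $k$
is independent of $\rho$, and that $\tilde\gamma=k\gamma$ and
$\tilde\zeta_\alpha=k\zeta_\alpha$ up to additive constants.

The $d\rho$ component of $d\phi=U\cdot d\tilde V$ now gives
$\tilde V_0=k\ln\rho+k_1(\uu,T)$, while $\phi=k\rho+k_2(\uu,T)$. In
the remaining components, the only term proportional to $\rho\ln\rho$
is $\rho\ln\rho\,dk$, and the only term independent of $\rho$ is
$dk_2$. Therefore $k$ and $k_2$ are constant. Then
$U\cdot d\tilde V=k\,d\rho=kU\cdot dV$, so that
$d\tilde V_0=k\,dV_0$. Up to additive constants we have obtained
\begin{equation}
\tilde V=kV,\qquad \sum_i\chi_i=k\rho,\qquad
\sum_ic_{i\alpha}\chi_i=k\rho u_\alpha,
\label{Rigid}
\end{equation}
and $k\ne0$ because $\tilde V$ is a coordinate.

We can now count the populations. Call a velocity {\it complete} if
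$L_i$ has rank $D+2$, which requires $m_i\ge D+2$. Suppose that there
are no $D+1$ affinely independent complete velocities. Then some
non-zero affine function $l(\bc)$ vanishes on all complete velocities.
By (\ref{Rigid}),
\begin{equation}
k\rho\,l(\uu)=\sum_{i\ {\rm incomplete}}l(\bc_i)\chi_i+{\rm const}.
\label{Ridge}
\end{equation}
For every incomplete velocity choose $\xi\ne0$ with
$L_i^{\sf T}\xi=0$, so that $\xi\cdot\nabla_V\chi_i=0$. The product of
all these derivatives and of $\partial/\partial V_0$ annihilates the
right-hand side of (\ref{Ridge}).

It cannot annihilate the left-hand side. For any polynomial
$P(\uu,T)$ and any $\xi=(\xi_0,\xi_\alpha,\xi_E)$,
\begin{equation*}
\frac{\xi\cdot\nabla_V(\rho P)}{\rho}=
\Big(\xi_0+\xi_\alpha u_\alpha+\xi_E\frac{u^2}{2}\Big)P
+T\Big(c_v\xi_EP+(\xi_\alpha+\xi_Eu_\alpha)
\frac{\partial P}{\partial u_\alpha}
+\xi_ET\frac{\partial P}{\partial T}\Big).
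\end{equation*}
Our product of derivatives thus turns $\rho\,l(\uu)$ into $\rho$ times
a polynomial whose value at $T=0$ is
$l(\uu)\prod_\xi(\xi_0+\xi_\alpha u_\alpha+\xi_Eu^2/2)$. This
polynomial is not zero, so it cannot vanish on an open set. The
supposition is false.

Equation (\ref{Prod}) has one more consequence. If $y=0$, then
(\ref{CE2}) gives $\Dl_iV=0$ for $D+1$ affinely independent
velocities, and all gradients vanish. The map from gradients to $y$ is
therefore injective. For gradients in $\Nl$ the right-hand side of
(\ref{Prod}) is zero. We have proved our first result.

{\it In every consistent model, at least $D+1$ affinely independent
velocities carry at least $D+2$ populations each. In particular,
\begin{equation}
\sum_im_i\ge(D+1)(D+2).
\label{Bound}
\end{equation}
Moreover, $\|y'\|=\|y\|$ on a space of non-equilibrium perturbations
of dimension at least $D(D+1)/2+1$.}

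Thus the defect seen in the sound wave is an instance of a general
obstruction. With one or two distributions, no choice of lattice,
$H$-function or local collision gives both (H) and (CE). Collisions
that dissipate every non-equilibrium perturbation, such as the
Bhatnagar-Gross-Krook collision at positive viscosity, are excluded
for any number of populations.

We turn to the construction. Let $\bc_i=\lambda\ba_i$,
$i=1,\dots,Q$, and put $\eps=1/\lambda$ and $\delta=\lambda\Delta t$.
The nodes form the lattice spanned by the vectors $\delta\ba_i$. The
bracket $\av{\cdot}$ denotes the arithmetic mean over $i$. We use two
velocity sets, both with $\av{a_\alpha}=0$,
$\av{a_\alpha a_\beta}=\delta_{\alpha\beta}$ and $|\ba_i|=\sqrt D$.
The {\it simplex} has $Q=D+1$. In the plane it consists of three
vectors at $120^\circ$, and in space of
\begin{equation*}
(1,1,1),\quad(1,-1,-1),\quad(-1,1,-1),\quad(-1,-1,1),
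\end{equation*}
which are four of the standard $27$ velocities. The {\it cross} has
$Q=2D$ and consists of the vectors $\pm\sqrt D\,\mathbf{1}_\alpha$.

Each velocity carries $D+2$ populations, normalized so that $U=\av f$
and $H=\av{h(f)}$. In this normalization the potentials in
(\ref{Rigid}) are reproduced by
\begin{equation}
\chi_i=\rho\,(1+\eps\ba_i\cdot\uu),\qquad
M_i=\nabla_V\chi_i=U+\eps a_{i\alpha}F_\alpha ,
\label{Eq}
\end{equation}
which is the known vectorial equilibrium \cite{Bouchut,AN,Dubois}. The
Hessian of $\chi_i$ is the symmetric matrix
$K_i=(1+\eps a_{i\alpha}\nabla_UF_\alpha)(\nabla^2\eta)^{-1}$. The
eigenvalues of $a_{i\alpha}\nabla_UF_\alpha$ are $\ba_i\cdot\uu$ and
$\ba_i\cdot\uu\pm|\ba_i|c_{\rm s}$, where $c_{\rm s}^2=(1+1/c_v)T$.
With $\bb=\eps\ba_i$, the matrix $K_i$ is thus positive definite
exactly when
\begin{equation}
z\equiv1+\bb\cdot\uu>|\bb|\,c_{\rm s}.
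\label{Sub}
\end{equation}

Fix a compact convex set $\Omega$ of vectors $U$ with positive density
and temperature. It will contain all populations $f_i$. We require
\begin{equation}
\lambda>\sqrt D\,\max_\Omega\Big(|\uu|+\sqrt{(4+2/c_v)T}\Big).
\label{CFL}
\end{equation}
The Legendre transform $h_i$ of $\chi_i$ can then be written in closed
form. Regard $f_i\in\Omega$ as a gas state with density $\hat\rho$,
velocity $\hat\uu$ and temperature $\hat T$, and put
$\hat z=1+\bb\cdot\hat\uu$. In terms of $\tau=T/z$, the equation
$M_i(\rho,\uu,T)=f_i$ reads
\begin{equation*}
\hat\rho=\rho z,\qquad \hat\uu=\uu+\tau\bb,\qquad
\hat z=z+b^2\tau,\qquad
\hat T=\hat z\tau-\Big(1+\frac1{2c_v}\Big)b^2\tau^2 .
\end{equation*}
Condition (\ref{Sub}) is equivalent to $(2+1/c_v)b^2\tau<\hat z$, and
so it selects the smaller root of the quadratic. This root exists by
(\ref{CFL}). Since $V\cdot M_i-\chi_i=z\eta$, we obtain
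\begin{equation}
h_i(f_i)=\hat\rho\Big(\ln\frac{\hat\rho}{z}-c_v\ln(z\tau)-c_v-1\Big),
\qquad
\tau=\frac{2\hat T}{\hat z+\sqrt{\hat z^2-(4+2/c_v)b^2\hat T}},\qquad
z=\hat z-b^2\tau .
\label{h}
\end{equation}
These functions are smooth in $f_i$ and $\eps$, have positive definite
Hessians $K_i^{-1}$, and reduce to $\eta$ at $\eps=0$.

We call a state $U$ {\it admissible} if all $M_i(U)$ lie in the
interior of $\Omega$. Such a state belongs to $\Omega$ and satisfies
(\ref{Sub}), so that $\nabla h_i(M_i(U))=V(U)$ for all $i$. Hence
$M(U)$ minimizes $H$ at fixed $U$, and the minimum is $\eta(U)$. Any
compact set of gas states is admissible once $\Omega$ contains it in
its interior and $\lambda$ is large enough.

It remains to find a collision which produces the entropy (\ref{B})
and leaves the modes in $\Nl$ undamped. For a pair of states $f$,
$f'$, define
\begin{equation*}
\bar V_i=\int_0^1\nabla h_i\big(f_i+s(f_i'-f_i)\big)\,ds,\qquad
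W_i=\int_0^1\nabla^2h_i\big(f_i+s(f_i'-f_i)\big)\,ds .
\end{equation*}
These averages satisfy two exact identities,
\begin{equation}
H(f')-H(f)=\av{\bar V\cdot(f'-f)},\qquad
Y_i\equiv\nabla h_i(f_i')-\nabla h_i(f_i)=W_i(f_i'-f_i).
\label{Chord}
\end{equation}
The jump $Y$ of the entropy variables will serve as a local measure of
the gradients. We split it as
$Y_i=\av Y+a_{i\alpha}G_\alpha+Y_i^\perp$, where
$G_\alpha=\av{a_\alpha Y}$, and define
\begin{equation}
(\Rl Y)_i=\theta\,a_{i\alpha}B_{\alpha\beta}(U)G_\beta+Y_i^\perp,
\qquad \theta=\frac{\nu\Delta t}{\delta^2}.
\label{R}
\end{equation}
On the simplex $Y^\perp=0$. The operator $\Rl$ is symmetric, it
satisfies $\av{\Rl Y}=0$, and
\begin{equation}
\Gamma\equiv\av{Y\cdot\Rl Y}=\theta\,G\cdot BG+\av{|Y^\perp|^2}\ge0 .
\label{Gamma}
\end{equation}
Its kernel is given by $G\in\Nl$ and $Y^\perp=0$, and does not depend
on $U$.

The post-collision state is determined, together with a multiplier
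$\Lambda$, by
\begin{equation}
A_i(f,f')\equiv\bar V_i+W_i(\Rl Y)_i=\Lambda\quad(i=1,\dots,Q),
\qquad \av{f'}=\av f .
\label{Coll}
\end{equation}
Far from equilibrium we have to allow for the boundary of $\Omega$.
Let $\Pi$ be the set of all $g\in\Omega^Q$ with $\av g=\av f$. The
collision is defined in general as a point $f'\in\Pi$ such that
\begin{equation}
\av{A(f,f')\cdot(g-f')}\ge0\qquad\text{for all }g\in\Pi .
\label{VI}
\end{equation}
This is the same as (\ref{Coll}) when all $f_i'$ are interior points.

A solution of (\ref{VI}) always exists \cite{HS}. It is a fixed point
of the continuous map which sends $f'$ to the orthogonal projection of
$f'-A(f,f')$ onto the compact convex set $\Pi$, and Brouwer's theorem
applies. If there are several solutions, any one may be taken. The
choice $g=f$ in (\ref{VI}), combined with (\ref{Chord}), gives the
$H$-theorem,
\begin{equation}
H(f')-H(f)\le-\Gamma\le0 ,
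\label{Hth}
\end{equation}
where the first relation is an equality whenever (\ref{Coll}) holds.

Let now $f$ be close to an admissible equilibrium $M$. By (\ref{Hth})
and strict convexity, every solution $f'$ is close to $M$ as well, and
so it solves (\ref{Coll}). At $f=f'=M$ the derivative of $A$ with
respect to $f'$ is $\frac12K^{-1}+K^{-1}\Rl K^{-1}$, where
$K={\rm diag}(K_i)$. This operator is positive definite. The system
(\ref{Coll}) for $(f',\Lambda)$ is therefore non-degenerate, and the
implicit function theorem shows that $f'=\Cl(f)$ is unique and smooth
in $f$ and $\eps$.

For $f=M+y$ and $f'=M+y'$ with $\av y=0$, the linearization of
(\ref{Coll}) is
$\frac12(y+y')_i+(\Rl K^{-1}(y'-y))_i=K_i(\Lambda-V)$. Its mean over
$i$ shows that $\Lambda=V$ to this order, and thus
\begin{equation}
\tfrac12(y+y')=-\Rl K^{-1}(y'-y),\qquad\text{or}\qquad
y'=y-\big(\tfrac12+\Rl K^{-1}\big)^{-1}y .
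\label{Lin}
\end{equation}
The Chapman-Enskog problem (\ref{CE2}) is now solved at once. We have
$K_i^{-1}(y_i'-y_i)=\Dl_iV=\Delta t\,\partial_tV+\delta\,a_{i\alpha}\partial_\alpha V$.
For this jump $G_\alpha=\delta\,\partial_\alpha V$ and $Y^\perp=0$.
Since $\theta\delta=\eps\nu$,
\begin{equation}
(\Rl\,\Dl V)_i=\eps a_{i\alpha}J_\alpha,\qquad
-\tfrac12\av{c_\alpha(y+y')}=\av{a_\alpha a_\beta}J_\beta=J_\alpha .
\label{Flux}
\end{equation}
Also $\av{c_\alpha M}=F_\alpha$ by (\ref{Eq}). This is our second
result.

{\it Under condition (\ref{CFL}), the scheme (\ref{LB}), (\ref{VI}) is
defined for all time for any initial populations in $\Omega$. It
conserves mass, momentum and energy, keeps density and temperature
positive, and obeys the $H$-theorem (\ref{Hth}) at every node. It is
consistent on the set of admissible states. On the simplex it attains
the bound (\ref{Bound}).}

In particular, the Chapman-Enskog fluxes contain no bulk viscosity, no
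mass diffusion and no velocity-dependent error in the transport
coefficients. Streaming only permutes the populations, so the total
$H$ on a periodic lattice never increases.

There is a cheaper collision with the same hydrodynamic limit. For
$y=f-M(U)$, compute the increment
$w=-(\frac12+\Rl K^{-1})^{-1}y$, which has zero mean. Then set
$f'=f+\omega w$, where, as in the entropic method
\cite{KFO,Boghosian}, $\omega$ is the largest number in $[0,1]$ with
$f'\in\Omega^Q$ and $H(f')\le H(f)$. Near an admissible equilibrium,
\begin{equation*}
H(f+\omega w)-H(f)=\frac{\omega}{2}
\big(\|y+w\|^2-\|y\|^2-(1-\omega)\|w\|^2\big)+O(|y|^3).
\end{equation*}
By (\ref{Lin}) and (\ref{Gamma}) we have $\|y+w\|\le\|y\|$, and
$\|w\|$ is comparable to $\|y\|$. Hence $\omega=1-O(|y|)$, the
linearization is again (\ref{Lin}), and the model is consistent. Only
one scalar nonlinear problem is solved per node. The estimate which
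follows concerns the collision (\ref{VI}).

The Chapman-Enskog expansion is formal, and the undamped modes might
invalidate it. We therefore compare the scheme with exact solutions.
Let $U(\xx,t)$, $0\le t\le t_*$, be a smooth periodic solution of
(\ref{NSF}), with periods compatible with the lattice and with values
in a fixed compact subset of the interior of $\Omega$. We let
$\delta\to0$ at fixed $\theta>0$ in one of two ways.

(a) {\it Acoustic scaling, on the simplex or on the cross.} The speed
$\lambda$ is fixed, satisfies (\ref{CFL}), and makes the compact
subset admissible. Here $\nu=\theta\lambda\delta$, so $U$ depends on
$\delta$. We assume that each of its derivatives is bounded uniformly
in $\delta$.

(b) {\it Diffusive scaling, on the cross.} Here $\nu=1$ and the
solution $U$ is fixed, while $\Delta t=\theta\delta^2$ and
$\eps=\theta\delta$.

{\it In both cases, let
$f_i=M_i-\eps a_{i\alpha}J_\alpha-\frac12\Dl_iM_i$ at $t=0$, evaluated
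on the solution $U$. Then, for all sufficiently small $\delta$ and at
all time steps $t\le t_*$,
\begin{equation}
\Big(\delta^D\sum_{\xx}\big|\av{f(\xx,t)}-U(\xx,t)\big|^2\Big)^{1/2}
\le C\delta^2 .
\label{Err}
\end{equation}}
Here and below $C$ and $c$ denote positive constants independent of
$\delta$. In case (a) the error is one order smaller than the viscous
terms. In case (b) we obtain convergence at fixed Mach, Reynolds and
Prandtl numbers.

The proof starts with approximate populations. Put $\ell=3$ in case
(a) and $\ell=4$ in case (b), so that $\delta^\ell$ is proportional to
$\Delta t\,\delta^2$. Extend $U$ smoothly a little beyond $[0,t_*]$;
equation (\ref{NSF}) will be used only inside this interval. Let
\begin{gather}
\Psi_i=M_i(U)-\eps a_{i\alpha}J_\alpha
+\sum_{j=2}^{\ell-1}\delta^j\Psi_i^{(j)},\qquad \av{\Psi^{(j)}}=0,
\nonumber\\
g_i(\xx,t)=\Psi_i\Big(\xx-\frac{\delta\ba_i}{2},t-\frac{\Delta t}{2}\Big),
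\qquad
g_i'(\xx,t)=\Psi_i\Big(\xx+\frac{\delta\ba_i}{2},t+\frac{\Delta t}{2}\Big).
\label{g}
\end{gather}
These are values at the midpoints of the links, so streaming maps $g'$
exactly into $g$. Note that
$\eps J_\alpha=\theta\delta B_{\alpha\beta}\partial_\beta V=O(\delta)$.
Taylor expansion gives $\av g=U+O(\delta^2)$ and
\begin{equation}
\av{g'-g}=\Delta t\,\big(\partial_tU+\partial_\alpha(F_\alpha-J_\alpha)\big)
+O(\delta^3)=O(\delta^3).
\label{Cons}
\end{equation}
For the pair $(g,g')$ it also gives
\begin{equation*}
\bar V_i=V-K_i^{-1}\eps a_{i\alpha}J_\alpha+O(\delta^2),\qquad
W_i=K_i^{-1}+O(\delta),\qquad Y_i=\Dl_iV+O(\delta^2).
\end{equation*}
By (\ref{Flux}) the first-order terms cancel, and
$A_i(g,g')=V+O(\delta^2)$.

The corrections $\Psi^{(j)}$ are chosen successively. Let $A_i^{(j)}$
be the coefficient of $\delta^j$ in $A_i$ before $\Psi^{(j)}$ is
added. This addition changes $Y$ only by $O(\delta^{j+1})$, so it
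changes $A_i$ by $\delta^jK_i^{-1}\Psi_i^{(j)}+O(\delta^{j+1})$. We
take
\begin{equation*}
\Psi_i^{(j)}=K_i\big(\av K^{-1}\av{KA^{(j)}}-A_i^{(j)}\big),
\end{equation*}
with $K_i$ evaluated at $\eps=0$ in case (b). This has zero mean and
makes the coefficient of $\delta^j$ independent of $i$. Consequently
$A_i(g,g')=\Lambda+O(\delta^\ell)$ for some $\Lambda$.

In case (b), let $\bar\imath$ label the velocity $-\ba_i$. The
quantities $\delta\ba_i$, $\eps\ba_i$, $\Delta t$ and $\Rl$ are
unchanged by the simultaneous replacement $\delta\to-\delta$,
$i\to\bar\imath$. By induction, $A^{(j)}$ and $\Psi^{(j)}$ have parity
$(-1)^j$ under $i\to\bar\imath$. Hence $\av{g'-g}$ is even in
$\delta$, and (\ref{Cons}) improves to $O(\delta^4)$. In both cases
$g'$ thus solves (\ref{Coll}) up to $O(\delta^\ell)$. Since that
system is non-degenerate,
\begin{equation}
g'=\Cl(g)+O(\Delta t\,\delta^2).
\label{Trunc}
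\end{equation}

We measure the error $e=f-g$ by a relative entropy. Let $g^0$ and
$g^{0\prime}$ be defined as in (\ref{g}), but with $M_i(U)$ in place
of $\Psi_i$. Put
\begin{equation*}
h_i[e_i;g_i^0]=h_i(g_i^0+e_i)-h_i(g_i^0)-\nabla h_i(g_i^0)\cdot e_i,
\qquad \El=\delta^D\sum_{\xx}\av{h[e;g^0]} .
\end{equation*}
For small $|e|$ the functional $\El$ is equivalent to
$\delta^D\sum_{\xx}|e|^2$. Streaming leaves it unchanged. Its change
in a collision is described by
\begin{equation*}
\Phi=\av{h[e';g^{0\prime}]}-\av{h[e;g^0]},\qquad e'=\Cl(g+e)-\Cl(g).
\end{equation*}
We shall show that there is an $r>0$, independent of $\delta$, such
that
\begin{equation}
\Phi\le C\Delta t\,|e|^2\qquad\text{for }|e|\le r .
\label{Stab}
\end{equation}

Regard $\Phi$ as a smooth function of $e$ and of the independent
parameters $g$, $g^0$, $g^{0\prime}$ and $\eps$. It vanishes to second
order at $e=0$ for all values of the parameters. Its derivatives with
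respect to them are therefore $O(|e|^2)$, uniformly on compact sets.
At $g=g^0=g^{0\prime}=M$, where $M=M(U(\xx,t))$, conservation and
(\ref{Hth}) give $\Phi=-\Gamma(M+e)\le0$. The actual parameters differ
from $M$ by $O(\delta)$. Hence $\Phi\le C\delta|e|^2$, which is
(\ref{Stab}) in case (a).

In case (b) we need one more order. We have
\begin{equation*}
g=M-\delta(q+v)+O(\delta^2),\qquad g^0=M-\delta q+O(\delta^2),\qquad
g^{0\prime}=M+\delta q+O(\delta^2),
\end{equation*}
with $q_i=\frac12a_{i\alpha}\partial_\alpha U$ and
$v_i=\theta a_{i\alpha}J_\alpha$. Therefore
\begin{equation}
\Phi=-\Gamma(M+e)+\delta\,\Phi_1(e)+O(\delta^2|e|^2),
\label{Exp}
\end{equation}
where $\Phi_1$ is the derivative of $\Phi$ in the indicated direction
of the three parameters. Since $\eps=\theta\delta$, we may evaluate
$\Phi_1$ at $\eps=0$, where $h_i=\eta$ and $M_i=U$.

For this calculation write $f=U+e$, $f'=\Cl(f)=U+e'$,
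$Z=\nabla\eta(f)-V$ and $Z'=\nabla\eta(f')-V$. Equation (\ref{Lin})
shows that $\nabla\Cl(U)$ maps $-(q+v)$ into $q-v$. Differentiation of
$\Phi$ then gives
\begin{equation*}
\Phi_1=-\av{Z'\cdot\big(\nabla\Cl(f)(q+v)+q-v\big)}
+\av{q\cdot\big(Z+Z'-\nabla^2\eta(U)(e+e')\big)} .
\end{equation*}
Differentiating $H(\Cl(f))=H(f)-\Gamma(f)$ and $\av{\Cl(f)}=\av f$ in
the direction $q+v$, we find
$\av{Z'\cdot\nabla\Cl(f)(q+v)}=\av{Z\cdot(q+v)}-\partial_{q+v}\Gamma$.
As $Z'-Z=Y$, this leaves
\begin{equation}
\Phi_1=\partial_{q+v}\Gamma+\av{v\cdot Y}
-\av{q\cdot\nabla^2\eta(U)(e+e')} .
\label{Phi1}
\end{equation}

All three terms vanish whenever $\Gamma(f)=0$. The first vanishes
because $\Gamma$ is then at its minimum. The second equals
$\theta\,\partial_\alpha V\cdot B_{\alpha\beta}(U)G_\beta$. It
vanishes because $G\in\Nl$, and $\Nl$ is the same for the states $U$
and $\av f$.

For the third term we show that a collision with $\Gamma=0$ is a
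bounce-back. Near $f_i=f_i'=U$ the map
$(f_i,f_i')\mapsto(\bar V_i,Y_i)$ is invertible, and it is the same
for all $i$. Exchange of $f_i$ and $f_i'$ preserves $\bar V_i$ and
reverses $Y_i$. When $\Gamma=0$, equation (\ref{Coll}) reduces to
$\bar V_i=\Lambda$, and so $f_i'=\psi(Y_i)$ and $f_i=\psi(-Y_i)$ with
a single function $\psi$. This function is strictly monotone, since
its derivative is close to $\frac12(\nabla^2\eta)^{-1}$. Also
$Y_i=Y_0+a_{i\alpha}G_\alpha$ with $Y_0=\av Y$. After relabeling
$i\to\bar\imath$ in $\av f$, conservation reads
\begin{equation*}
\av{\psi(a_\alpha G_\alpha+Y_0)-\psi(a_\alpha G_\alpha-Y_0)}=0 .
\end{equation*}
The scalar product with $Y_0$ shows that $Y_0=0$. Hence
$f_i'=f_{\bar\imath}$, and $e+e'$ is even under $i\to\bar\imath$.
Since $q$ is odd, the third term in (\ref{Phi1}) vanishes.

Let $\pi_\eps(e)$ be the orthogonal projection of the jump $Y$, in the
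collision of $M+e$, onto the fixed space $(\ker\Rl)^\perp$. Then
$\Gamma(M+e)\ge c|\pi_\eps(e)|^2$. By (\ref{Lin}), at $\eps=0$ every
$Y$ with zero mean occurs as a first-order jump. The map $\pi_0$ thus
has full rank at $e=0$, and it can be used as part of a coordinate
system. We have seen that $\Phi_1=0$ where $\pi_0=0$, and the gradient
of $\Phi_1$ is $O(|e|)$. Integration along the $\pi_0$ coordinates
gives $|\Phi_1|\le C|e||\pi_0(e)|$. Since $\pi_\eps(0)=0$ for all
$\eps$, we also have $|\pi_0(e)-\pi_\eps(e)|\le C\delta|e|$. Now
(\ref{Exp}) yields
\begin{equation*}
\Phi\le-c|\pi_\eps|^2+C\delta|e||\pi_\eps|+C\delta^2|e|^2
\le C\delta^2|e|^2 ,
\end{equation*}
which is (\ref{Stab}) in case (b).

By (\ref{Trunc}), the true error after the collision is
$f'-g'=e'+O(\Delta t\,\delta^2)$. The last term adds at most
$C\Delta t(|e|^2+\delta^4)$ to $\Phi$. As long as $|e|\le r$ at every
node, we obtain
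\begin{equation*}
\El(t+\Delta t)\le(1+C\Delta t)\,\El(t)+C\Delta t\,\delta^4 .
\end{equation*}
The initial populations equal $g+O(\delta^2)$, so
$\El(0)\le C\delta^4$, and Gronwall's inequality gives
$\El(t)\le C\delta^4$. This in turn implies
$\max_{\xx}|e|\le C\delta^{2-D/2}$, which is less than $r$ for small
$\delta$ because $D\le3$. The bound therefore holds up to $t_*$ by
induction over the time steps. With $\av g=U+O(\delta^2)$, the proof
of (\ref{Err}) is complete.

It remains to relate these results to earlier work. Wagner
\cite{Wagner} and Yong and Luo \cite{YL} showed that the usual
polynomial equilibria admit no $H$-theorem. The bound (\ref{Bound})
makes no assumption on the form of the equilibrium and allows any
number of distributions. For the heat-conducting ideal gas it confirms
the expectation of Ref.~\cite{SKC} about scalar populations, and it
shows where the obstruction ends. Hughes, Franca and Mallet \cite{HFM}
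found that heat conduction singles out the physical entropy; equation
(\ref{Rigid}) is the form of that fact needed here. If every velocity
is assumed to carry a full vector of fields, the need for $D+1$
velocities is elementary \cite{WA}. The content of (\ref{Bound}) is
that full vectors cannot be avoided.

The equilibrium (\ref{Eq}) and its dual entropies are due to Bouchut
\cite{Bouchut}, Aregba-Driollet and Natalini \cite{AN}, and Dubois
\cite{Dubois}. For hyperbolic systems, the stability of
over-relaxation was studied by Guillon, H\'elie and Helluy \cite{GHH},
and entropy-stable schemes were built by Bellotti, Helluy and Navoret
\cite{BHN}. The recent vectorial solver of Hosseini and Karlin
\cite{HK} also treats inviscid flow.

The closest viscous models are the following two. Wissocq and Abgrall
\cite{WA} matched the NSF diffusion matrix by a collision matrix in a
vectorial kinetic model, and (\ref{Lin}) is a lattice counterpart of
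their idea. Kummerl\"ander, Bukreev and Krause \cite{KBK} read the
gradients locally from the non-equilibrium populations, and simulated
supersonic viscous flows with $35$ populations per node. To our
knowledge, neither scheme comes with a discrete $H$-theorem or a proof
of convergence. The collision (\ref{Coll}) supplies both, because it
reads the gradients from the jump of the entropy variables.

The chord averages in (\ref{Chord}) are standard in
entropy-conservative and discrete-gradient methods \cite{Tadmor,MQR}.
The error estimate combines Strang's approximate solutions
\cite{Strang} with the relative entropy method \cite{Dafermos}, and
the constancy of $\Nl$ is the structural condition of Kawashima and
Shizuta \cite{KS}. Junk and Yang \cite{JY} proved convergence of
lattice Boltzmann schemes to incompressible flows. We know of no
earlier published estimate of this kind for the compressible NSF
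system.

To summarize, twenty populations in three dimensions, and twelve in
two, are necessary and sufficient for a local lattice Boltzmann model
to have the $H$-theorem (H) together with the exact hydrodynamic limit
(CE). The restriction to slow and almost isothermal flows is replaced
by the condition (\ref{CFL}) on the lattice speed and by the
admissibility of the states. Convergence at fixed viscosity has been
proved on the cross, with thirty populations in three dimensions, and
remains open on the simplex. The $H$-theorem holds for arbitrary data
in $\Omega$, but the error estimate does not cover walls or unresolved
shocks, and the model is not intended for rarefied flows. No
simulations have been performed, so the cost of the collision and the
role of the undamped modes on coarse grids have yet to be assessed.

\end{document}
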